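\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lA}{\ensuremath{\lambda\mathbf{A}}}
\newcommand{\la}{\mathord{\bullet}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ETV}{\mathit{ETV}}
\newcommand{\red}{\twoheadrightarrow_\beta}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\;\text{\small(#1)}}
\newcommand{\Case}[1]{\par\smallskip\noindent\emph{Case: #1}}

\title{A short proof of convergence\\ for Nakano's modal typing system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
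This paper gives a short proof of Nakano's theorem that the modal typing
system \lA{} is sound for its realizability interpretation and that its
well-typed terms converge: depending on their types, they have a head normal
form, a B\"ohm tree without $\bot$, or a normal form. The original proof of
the statement about B\"ohm trees rests on subject reduction and on a syntactic
analysis of type equality and subtyping. We read it off from one term model,
whose worlds are the ordinals below $\omega^2$.
\end{abstract}

\section{Introduction}

Recursive types make fixed-point combinators typable, but they also give every
type to $\Omega=(\lambda x.xx)(\lambda x.xx)$. Nakano \cite{N00,N17} separated
these two effects by requiring recursion in types to pass through a modality
$\la$. His main result on the system \lA{} \cite[Sections 7 and 8]{N17} is
that it is sound for realizability over Kripke frames, and that a derivable
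judgment $\Gamma\vdash M:A$ has the following consequences.
\begin{enumerate}
\item If $A$ is not equal to the universal type $\top$, then $M$ has a head
  normal form.
\item If $A$ is positively finite and the types in $\Gamma$ are negatively
  finite, then the B\"ohm tree of $M$ contains no $\bot$. (These conditions
  exclude $\top$ from the positive and from the negative positions of a type,
  respectively.)
\item If $\la$ occurs neither in $\Gamma$ nor in $A$, then $M$ has a normal
  form.
\end{enumerate}
We prove soundness and all three statements for the whole of \lA{}, starting
from the definitions. No result of \cite{N17} is used. From the untyped
$\lambda$-calculus we take the open term model, the Church--Rosser theorem and
the invariance of B\"ohm trees under $\beta$-conversion \cite{Bar}.

\subsection*{Difficulty in B\"ohm trees}

Statements 1 and 3 follow from soundness by Tait's method \cite{Tait}. Most of
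the work in \cite{N17} goes into Statement 2. There one reduces $M$ to a head
normal form, types it by subject reduction, inverts that typing to find types
for the arguments, and repeats. Since neither $\la$ nor type recursion leaves
a trace in terms, this takes a long preparation: canonical forms of types,
inversion of equality and of subtyping, admissibility of necessitation and
substitution, a grammar for the positively and negatively finite types, and
the behavior of these two classes under subtyping. The proof below uses none
of this.

Analogues of Statement 2 are known for other calculi. Severi \cite{Sev} treats
a calculus without subtyping, whose types are regular trees and which embeds
in the system of \cite{N00}. Cerda and Dal Lago \cite{CD} adapt Tait's method
to a calculus in which guards are grades on function arguments and recursive
types are folded and unfolded explicitly. Those systems do not have the
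subtyping rules of \lA.

\subsection*{Towards a transfinite frame}

We would like to argue as one does for intersection types \cite{CDV,Kri}, by
two inclusions: variables realize the negatively finite types, and realizers
of positively finite types have no $\bot$ in their B\"ohm trees. If the worlds
are the natural numbers, no single interpretation of type variables achieves
both. Indeed, every term realizes $\la^kX$ at the world $n$ when $k>n$. So if
a variable $f$ realizes all the types $\la^kX\to X$ at all worlds, then
$f\,\Omega$ realizes $X$ at all worlds.

The example shows that one level of a B\"ohm tree can cost any finite number
of modalities. We therefore allot infinitely many worlds to each level. At the
ordinal $\omega d+j$, a type variable will denote the terms whose B\"ohm trees
have no $\bot$ at depths $0,\dots,d$. To realize $\la A$ at all worlds below
$\omega d$ is the same as to realize $A$ at all of them. The modality thus
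drops out of the argument, and the two inclusions follow by induction on $d$.

The semantics is Nakano's, as is the remark that ordinals form a frame. Our
soundness proof is a shortened form of his. The use of $\omega^2$ to allow
finitely but unboundedly many logical steps for one concrete step is known
from transfinite step-indexing \cite{SSB}; see also \cite{SKD}. What we add is
the interpretation of type variables just described and the resulting proof of
Statement 2.

\subsection*{The plan of the paper}

Sections~\ref{s:types} and~\ref{s:sem} recall types and their semantics.
Sections~\ref{s:eq} to~\ref{s:typing} recall the rules for equality, subtyping
and typing, and verify each group in turn. Section~\ref{s:conv} proves the
three convergence statements, as Theorems~\ref{t:hnf}, \ref{t:max}
and~\ref{t:nf}. Its central step is Lemma~\ref{l:key}.

\section{Type expressions}\label{s:types}

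Pseudo type expressions are generated by
\[
  A ::= X \mid A\to A \mid \la A \mid \mu X.A
\]
and are taken up to renaming of bound variables. We put $\top=\mu X.\la X$.
The \emph{tail} of $A$ is its rightmost occurrence of a variable, and the
\emph{unfolding} of $\mu X.B$ is $B[\mu X.B/X]$.

\begin{definition}[Type expressions]
An expression $A$ is a \emph{$\top$-variant} if its tail is bound in $A$ and
the path from the binder to the tail passes through a $\la$. An occurrence of
a subexpression in $A$ is \emph{exposed} unless it lies in (or is) a
subexpression that is a $\top$-variant or has the form $\la B$. We call $A$
\emph{proper in $X$} if no free occurrence of $X$ in $A$ is exposed. A
\emph{type expression}, or \emph{type}, is an expression in which every
subexpression $\mu X.B$ has $B$ proper in $X$. The \emph{rank} $r(A)$ is the
number of exposed occurrences in $A$.
\end{definition}

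\begin{proposition}\label{p:syntax}\leavevmode
\begin{enumerate}
\item A type is a $\top$-variant if and only if its tail is bound.
\item Types and $\top$-variants are closed under substitution of types.
\item Let $A'$ be the unfolding of a type $A=\mu X.B$. If $A$ is a
  $\top$-variant, so is $A'$. Otherwise $r(A')<r(A)$, and $A'$ is proper in
  every variable in which $A$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
1. A tail bound by a subexpression $\mu X.B$ is not exposed in $B$. It cannot
lie in a $\top$-variant within $B$, for it would be the tail of that
$\top$-variant and free in it. Hence it lies under a $\la$ in $B$.

2. Substitution does not change the path to a bound tail, so it preserves
$\top$-variants. Therefore an occurrence that is not exposed stays so after a
substitution. Since substitution creates no occurrences of the variables bound
in the original expression, it also preserves types.

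3. If $A$ is a $\top$-variant, the tail of $B$ is bound in $B$ or is $X$, and
in both cases the tail of $A'$ is bound. Suppose that it is not. As $B$ is
proper in $X$, nothing in the substituted copies of $A$ is exposed in $A'$. So
each exposed occurrence in $A'$ comes from one in $B$, and those in $B$ are
the exposed occurrences in $A$ other than $A$ itself.
\end{proof}

\section{Semantics of types}\label{s:sem}

Fix a syntactical $\lambda$-algebra. All we use of it is a set $\V$ with a
binary operation $\cdot$, and values $\sem{M}_\rho\in\V$ for $\lambda$-terms
$M$ and maps $\rho$ from the set $\Var$ of term variables to $\V$, such that
\[
  \sem{x}_\rho=\rho(x),\qquad
  \sem{MN}_\rho=\sem{M}_\rho\cdot\sem{N}_\rho,\qquad
  \sem{\lambda x.M}_\rho\cdot v=\sem{M}_{\rho[v/x]}.
\]

\begin{definition}[\lA-frames]
Let $\rhd$ be a relation on a non-empty set $\W$ with no infinite chain
$p_0\rhd p_1\rhd\cdots$. Write $q<p$ if $q$ is reached from $p$ in one or more
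steps, and $q\le p$ if $q<p$ or $q=p$. The pair $(\W,\rhd)$ is a
\emph{\lA-frame} if, whenever $p\rhd q$, there is $r\le p$ such that
$r\rhd q$ and such that $r\rhd s$ implies $s\le q$.
\end{definition}

Call $r$ a \emph{successor} of $q$ if $\{s\mid s<r\}=\{s\mid s\le q\}$. In a
\lA-frame, every $q<p$ has a successor $r\le p$: apply the definition to the
last step of a chain from $p$ to $q$.

A family $(a_p)_{p\in\W}$ of subsets of $\V$ is \emph{hereditary} if $q<p$
implies $a_p\subseteq a_q$. An \emph{environment} $\eta$ assigns a hereditary
family to each type variable.

\begin{definition}[Semantics of types]
Put $\sem{A}^\eta_p=\V$ if $A$ is a $\top$-variant. For the other types, put
\begin{equation}\label{e:sem}
\begin{aligned}
 \sem{X}^\eta_p &= \eta(X)_p,\\
 \sem{\la A}^\eta_p &= \textstyle\bigcap_{q<p}\sem{A}^\eta_q,\\
 \sem{A\to B}^\eta_p &= \{u\mid u\cdot v\in\sem{B}^\eta_q
       \text{ for all } q\le p \text{ and } v\in\sem{A}^\eta_q\},\\
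 \sem{\mu X.A}^\eta_p &= \sem{A[\mu X.A/X]}^\eta_p .
\end{aligned}
\end{equation}
An empty intersection is $\V$. We omit $\eta$ when it is fixed.
\end{definition}

By Proposition~\ref{p:syntax} this is a recursion on pairs (world, rank),
ordered lexicographically. By the same proposition, the equations
\eqref{e:sem} hold for $\top$-variants as well, both sides being $\V$. Each
$\sem{A}$ is hereditary: this is visible in the first three equations, and
follows for the fourth by induction on rank. Consequently the intersection may
be restricted to the $q$ with $p\rhd q$, which is the definition in
\cite{N17}. Heredity also gives
\begin{equation}\label{e:later}
  \sem{A}_p\subseteq\sem{\la A}_p,
  \qquad\text{and}\qquad
  \sem{\la A}_r=\sem{A}_q\ \text{ if $r$ is a successor of $q$}.
\end{equation}
One lemma about substitution suffices for all the rules on recursive types.

\begin{lemma}\label{l:subst}
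Let $\sigma$ be a substitution of types and $\eta,\theta$ environments.
Suppose that each $X$ free in $A$ satisfies
$\sem{X\sigma}^\eta_q=\theta(X)_q$ for all $q<p$, and also for $q=p$ unless
$A$ is proper in $X$. Then $\sem{A\sigma}^\eta_p=\sem{A}^\theta_p$.
\end{lemma}

\begin{proof}
We use induction on $(p,r(A))$. If $A$ is a $\top$-variant, both sides are
$\V$. Otherwise expand both sides by \eqref{e:sem}. At the worlds $q<p$, the
induction hypothesis applies to every type whose free variables are among
those of $A$. This settles the case $A=\la B$. If $A$ is a variable, it is not
proper in itself, and the claim is assumed. If $A=B\to C$, then $B$ and $C$
have smaller rank and are proper wherever $A$ is, so the induction hypothesis
applies to them at $p$ too. If $A=\mu Y.B$, the same holds for its unfolding
$A'$ by Proposition~\ref{p:syntax}, and $A'\sigma$ is the unfolding of
$A\sigma$.
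\end{proof}

\section{Equality of types}\label{s:eq}

\begin{definition}[$\cong$ and $\simeq$]
The relation $\cong$ is the least equivalence relation on types that is
compatible with $\la$ and $\to$ and satisfies the first three rules below. The
relation $\simeq$ is the least one that satisfies all four.
\begin{center}
\begin{tabular}{ll}
($\to\top$) & $A\to\top\sim\top$.\\
(fix) & $\mu X.A\sim A[\mu X.A/X]$.\\
(uniq) & If $A\sim C[A/X]$, with $C$ proper in $X$, then $A\sim\mu X.C$.\\
(K/L) & $\la(A\to B)\sim\la A\to\la B$.
\end{tabular}
\end{center}
\end{definition}

\begin{proposition}[Soundness of $\simeq$]\label{p:eq}
If $A\simeq B$, then $\sem{A}^\eta=\sem{B}^\eta$ for every environment $\eta$
over a \lA-frame.
\end{proposition}

\begin{proof}
We use induction on the derivation. All rules but two are immediate from
\eqref{e:sem}.

\Case{(uniq).} Put $a=\sem{A}^\eta$, $b=\sem{\mu X.C}^\eta$ and
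$\theta=\eta[b/X]$. If $a_q=b_q$ for all $q<p$, then the premise and two uses
of Lemma~\ref{l:subst} give
\[
 a_p=\sem{C[A/X]}^\eta_p=\sem{C}^\theta_p=\sem{C[\mu X.C/X]}^\eta_p=b_p .
\]
Hence $a=b$ by well-founded induction.

\Case{(K/L).} The set $\sem{\la(A\to B)}_p$ consists of the $u$ that map
$\sem{A}_q$ into $\sem{B}_q$ for every $q<p$. Taking intersections, such a $u$
maps $\sem{\la A}_r$ into $\sem{\la B}_r$ for every $r\le p$, so it belongs to
$\sem{\la A\to\la B}_p$. For the converse, given $q<p$, choose a successor
$r\le p$ of $q$ and use \eqref{e:later}.
\end{proof}

\section{Subtyping}\label{s:sub}

\begin{definition}[$\preceq$]
A \emph{subtyping assumption} $\gamma$ is a finite set of pairs $X\preceq Y$
in which no variable occurs twice. The rules are as follows, where all unions
must be subtyping assumptions.
\begin{gather*}
 \gamma\cup\{X\preceq Y\}\vdash X\preceq Y\qquad
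 \gamma\vdash A\preceq\top\qquad
 \gamma\vdash A\preceq\la A\qquad
 \frac{A\simeq B}{\gamma\vdash A\preceq B}\\[4pt]
 \frac{\gamma_1\vdash A\preceq B\quad\gamma_2\vdash B\preceq C}
      {\gamma_1\cup\gamma_2\vdash A\preceq C}\qquad
 \frac{\gamma\vdash A\preceq B}{\gamma\vdash\la A\preceq\la B}\qquad
 \frac{\gamma_1\vdash A'\preceq A\quad\gamma_2\vdash B\preceq B'}
      {\gamma_1\cup\gamma_2\vdash A\to B\preceq A'\to B'}\\[4pt]
 \Rule{$\mu$}{\gamma\cup\{X\preceq Y\}\vdash A\preceq B}
      {\gamma\vdash\mu X.A\preceq\mu Y.B}
\end{gather*}
In ($\mu$), $X$ is free in neither $\gamma$ nor $B$, $Y$ is free in neither
$\gamma$ nor $A$, $A$ is proper in $X$, and $B$ is proper in $Y$. We write
$A\preceq B$ for $\emptyset\vdash A\preceq B$.
\end{definition}

Inclusions and intersections of families are taken world by world. We say that
$\eta$ \emph{satisfies} $\gamma$ if $\eta(X)\subseteq\eta(Y)$ for each pair
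$X\preceq Y$ in $\gamma$.

\begin{proposition}[Soundness of $\preceq$]\label{p:sub}
Over a \lA-frame, if $\gamma\vdash A\preceq B$ and $\eta$ satisfies $\gamma$,
then $\sem{A}^\eta\subseteq\sem{B}^\eta$.
\end{proposition}

\begin{proof}
We use induction on the derivation, for all $\eta$ at once. The rules other
than ($\mu$) are immediate from \eqref{e:sem}, \eqref{e:later} and
Proposition~\ref{p:eq}. For ($\mu$), put $a=\sem{\mu X.A}^\eta$,
$b=\sem{\mu Y.B}^\eta$ and $\theta=\eta[(a\cap b)/X,\,b/Y]$. Then $\theta$
satisfies $\gamma\cup\{X\preceq Y\}$, so
$\sem{A}^\theta\subseteq\sem{B}^\theta$. If $a_q\subseteq b_q$ for all $q<p$,
then $\theta(X)$ agrees with $a$ below $p$, and Lemma~\ref{l:subst} gives
\[
 a_p=\sem{A[\mu X.A/X]}^\eta_p=\sem{A}^\theta_p
 \subseteq\sem{B}^\theta_p=\sem{B[\mu Y.B/Y]}^\eta_p=b_p .
\]
Hence $a\subseteq b$ by well-founded induction.
\end{proof}

\section{The typing system \lA}\label{s:typing}

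A \emph{context} $\Gamma$ is a finite map from term variables to types, and
$\la\Gamma$ is obtained by prefixing each of its types with $\la$.

\begin{definition}[Typing rules]
The rules of \lA{} are as follows, where all unions must be contexts.
\begin{gather*}
 \Rule{var}{}{\Gamma\cup\{x:A\}\vdash x:A}\qquad
 \Rule{$\top$}{}{\Gamma\vdash M:\top}\\[4pt]
 \Rule{shift}{\la\Gamma\vdash M:\la A}{\Gamma\vdash M:A}\qquad
 \Rule{$\preceq$}{\Gamma\vdash M:A\quad A\preceq B}{\Gamma\vdash M:B}\\[4pt]
 \Rule{$\to$I}{\Gamma\cup\{x:A\}\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}
 \qquad
 \Rule{$\to$E}{\Gamma_1\vdash M:A\to B\quad\Gamma_2\vdash N:A}
      {\Gamma_1\cup\Gamma_2\vdash MN:B}
\end{gather*}
\end{definition}

Given a frame and an environment, write $\rho\models_p\Gamma$ if
$\rho(x)\in\sem{\Gamma(x)}_p$ for every $x$ in the domain of $\Gamma$.

\begin{theorem}[Soundness of \lA]\label{t:sound}
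Let $\Gamma\vdash M:A$ be derivable. For every \lA-frame, environment and
world $p$, if $\rho\models_p\Gamma$ then $\sem{M}_\rho\in\sem{A}_p$.
\end{theorem}

\begin{proof}
We use induction on the derivation, for all frames at once. The rules (var),
($\top$) and ($\to$E) are immediate, and ($\preceq$) is
Proposition~\ref{p:sub}.

\Case{($\to$I).} Let $q\le p$ and $v\in\sem{A}_q$. By heredity
$\rho[v/x]\models_q\Gamma\cup\{x:A\}$, so
$\sem{\lambda x.M}_\rho\cdot v=\sem{M}_{\rho[v/x]}\in\sem{B}_q$.

\Case{(shift).} Adjoin a world $r$ with the single new step $r\rhd p$, and put
$\eta(X)_r=\emptyset$ for all $X$. The result is a \lA-frame, with $r$ itself
as the witness for the new step. Interpretations at the old worlds are
unchanged, and $r$ is a successor of $p$. By \eqref{e:later} we have
$\rho\models_r\la\Gamma$, so $\sem{M}_\rho\in\sem{\la A}_r=\sem{A}_p$.
\end{proof}

\section{Convergence of well-typed $\lambda$-terms}\label{s:conv}

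From here on, typing derivations are used only through
Theorem~\ref{t:sound}.

\subsection{A term model}

Let $\Lambda$ be the set of $\lambda$-terms. We work in the open term model
$\V=\Lambda/{=_\beta}$, where $\cdot$ is application and $\sem{M}_\rho$ is
obtained by substituting representatives of the $\rho(x)$ for the free
variables of $M$ \cite[Chapter 5]{Bar}. We identify subsets of $\V$ with sets
of terms closed under $=_\beta$. For the $\rho$ that sends each variable to
its own class, Theorem~\ref{t:sound} reads:
\begin{equation}\label{e:open}
 \text{if $\Gamma\vdash M:A$, and $\Var\subseteq\sem{B}_p$ for every type $B$
 in $\Gamma$, then $M\in\sem{A}_p$.}
\end{equation}

A \emph{head normal form} is a term $\lambda x_1\dots x_m.\,y\,N_1\dots N_k$,
and the $N_i$ are its \emph{arguments}. The B\"ohm tree of $M$ is $\bot$ if
$M$ has no head normal form. Otherwise it has the root
$\lambda x_1\dots x_m.\,y$, with the B\"ohm trees of the arguments below it. A
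term is \emph{maximal} if its B\"ohm tree contains no $\bot$.

\begin{definition}
For $S\subseteq\Lambda$, let $H(S)$ be the set of terms $\beta$-equal to a
head normal form whose arguments all lie in $S$. Put $T_0=\Lambda$ and
$T_{d+1}=H(T_d)$.
\end{definition}

Thus $T_d$ consists of the terms whose B\"ohm trees have no $\bot$ at depth
less than $d$. These sets decrease with $d$, the terms with a head normal form
make up $T_1$, and the maximal terms make up $\bigcap_dT_d$.

\begin{lemma}\label{l:eta}
Let $S$ be closed under $=_\beta$, and let $y$ not be free in $M$. If
$My\in H(S)$, then $M\in H(S)$.
\end{lemma}

\begin{proof}
By the Church--Rosser theorem, $My$ reduces to a head normal form $L$ with
arguments in $S$. If the reduction never contracts the outermost application,
then $L=M'y$ with $M\red M'$, and $M'$ is a head normal form whose arguments
are among those of $L$. Otherwise $M\red\lambda y.P$ for some $P$ with
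$P\red L$, and so $M\red\lambda y.L$.
\end{proof}

\begin{definition}[The model over $\omega^2$]\label{d:model}
Take as worlds the ordinals $\omega d+j$ with $d,j<\omega$, and take $>$ for
$\rhd$. This is a \lA-frame, with $q+1$ as the witness for $p>q$. For all $X$
and $A$, put
\[
  \eta(X)_{\omega d+j}=T_{d+1},
  \qquad
  |A|_d=\bigcap_{p<\omega d}\sem{A}^\eta_p .
\]
\end{definition}

We have
\begin{equation}\label{e:level}
  |X|_d=T_d,\qquad |\la A|_d=|A|_d,\qquad
  \sem{A}_{\omega d+j}\subseteq|A|_d .
\end{equation}
The first equation holds because $T_0=\Lambda$ and the $T_d$ decrease. The
second follows from \eqref{e:later}, because $p<\omega d$ implies
$p+1<\omega d$. The inclusion is heredity.

\subsection{Tail finite types}

\begin{definition}[Tail finite types]
A type $A$ is \emph{tail finite} if there is an equality
\begin{equation}\label{e:spine}
  A\cong\la^{m_0}(B_1\to\la^{m_1}(B_2\to\cdots\to
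  \la^{m_{n-1}}(B_n\to\la^{m_n}X)\cdots))
\end{equation}
with $n\ge0$ and all $m_i\ge0$. For each such $A$ we fix one of these
equalities, and call $B_1,\dots,B_n$ the \emph{premises} of $A$.
\end{definition}

\begin{proposition}\label{p:dich}
A type whose tail is free is tail finite. A type whose tail is bound satisfies
$A\cong\top$.
\end{proposition}

\begin{proof}
For the first claim, use induction on the depth of the tail in the syntax
tree. Variables, $\la$ and $\to$ are immediate. If $\mu X.B$ has a free tail,
that tail is not $X$. So the unfolding has a free tail at smaller depth, and
(fix) applies.

For the second, we show by induction on $A$ that $A\sigma\cong\top$ whenever
the tail of $A$ is bound or is sent to $\top$ by the substitution $\sigma$.
Variables are immediate, and $\la$ and $\to$ follow from $\la\top\cong\top$
and $B\to\top\cong\top$. For $\mu X.B$, with $X$ fresh for $\sigma$, the
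induction hypothesis gives $(B\sigma)[\top/X]\cong\top$, and (uniq) gives
$\mu X.B\sigma\cong\top$.
\end{proof}

The next lemma passes from the premises of a type to the type itself. Note
that the hypothesis of (a) concerns only levels below $d$.

\begin{lemma}\label{l:key}
Let $A$ be tail finite, with premises $B_1,\dots,B_n$.
\begin{enumerate}
\item[(a)] If $|B_i|_e\subseteq T_e$ for all $i$ and all $e<d$, then
  $\Var\subseteq|A|_d$.
\item[(b)] If $\Var\subseteq|B_i|_d$ for all $i$, then $|A|_d\subseteq T_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying (K/L) repeatedly to \eqref{e:spine} gives
$A\simeq\la^{k_1}B_1\to\cdots\to\la^{k_n}B_n\to\la^kX$ for some $k_i$ and $k$.
By \eqref{e:level}, replacing $B_i$ with $\la^{k_i}B_i$ does not affect the
hypotheses. So by Proposition~\ref{p:eq} we may suppose that
$A=B_1\to\cdots\to B_n\to\la^kX$.

(a) Let $y$ be a variable. By \eqref{e:sem} and heredity, it is enough to show
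that $yN_1\dots N_n\in\sem{\la^kX}_p$ whenever $p<\omega d$ and
$N_i\in\sem{B_i}_p$ for all $i$. Write $p=\omega e+j$, where $e<d$. Then
$N_i\in|B_i|_e\subseteq T_e$ by \eqref{e:level}, and hence
\[
  yN_1\dots N_n\in T_{e+1}=\sem{X}_p\subseteq\sem{\la^kX}_p .
\]

(b) There is nothing to prove for $d=0$. Let $d>0$ and $M\in|A|_d$, and choose
distinct variables $y_1,\dots,y_n$ not free in $M$. Since $y_i\in|B_i|_d$, we
get $My_1\dots y_n\in|\la^kX|_d=T_d$. Now $n$ uses of Lemma~\ref{l:eta} give
$M\in T_d$.
\end{proof}

\begin{theorem}\label{t:hnf}
Let $\Gamma\vdash M:A$ be derivable. If $A$ is tail finite, and in particular
if $A\not\simeq\top$, then $M$ has a head normal form.
\end{theorem}

\begin{proof}
For $d=1$ the hypothesis of Lemma~\ref{l:key}(a) always holds, as
$T_0=\Lambda$. By Proposition~\ref{p:dich} every type $B$ is tail finite or
equal to $\top$, so in either case $\Var\subseteq|B|_1$. Hence $M\in|A|_1$ by
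\eqref{e:open}, and $|A|_1\subseteq T_1$ by Lemma~\ref{l:key}(b).
\end{proof}

Since $\Omega$ has type $\top$, the theorem shows that no tail finite type
satisfies $A\simeq\top$. By Proposition~\ref{p:dich}, being tail finite,
having a free tail and being different from $\top$ are therefore the same
condition. This covers each form in which the hypothesis is stated in
\cite[Section 8]{N17}.

\subsection{Positively and negatively finite types}

The sets $\ETV^+(A)$ and $\ETV^-(A)$ of variables with effective positive and
negative occurrences are empty if $A$ is a $\top$-variant. For the other types
they are given by
\begin{gather*}
 \ETV^+(X)=\{X\},\qquad \ETV^-(X)=\emptyset,\qquad
 \ETV^\pm(\la A)=\ETV^\pm(A),\\
 \ETV^\pm(A\to B)=\ETV^\mp(A)\cup\ETV^\pm(B),\\
 \ETV^\pm(\mu X.A)=
 \begin{cases}
  (\ETV^+(A)\cup\ETV^-(A))\setminus\{X\} & \text{if } X\in\ETV^-(A),\\
  \ETV^\pm(A)\setminus\{X\} & \text{otherwise.}
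 \end{cases}
\end{gather*}
As in \cite{N17}, the symbol $\sim$ below may stand for either $\cong$ or
$\simeq$. The proofs are the same for both.

\begin{definition}[Positively and negatively finite types]
A type $C$ is a \emph{positive part} of $A$ if $A\sim D[C/Z]$ for some type
$D$ and some $Z\in\ETV^+(D)\setminus\ETV^-(D)$. \emph{Negative parts} are
defined by exchanging the signs. A type is \emph{positively}
(\emph{negatively}) \emph{finite} if all its positive (negative) parts are
tail finite.
\end{definition}

Taking $D=Z$ shows that a positively finite type is tail finite.

\begin{lemma}\label{l:prem}
Let $A$ be tail finite. If $A$ is positively (negatively) finite, then its
premises are negatively (positively) finite.
\end{lemma}

\begin{proof}
Let $B_i\sim D[C/Z]$, with $Z$ renamed to be fresh. Let $D'$ be the right side
of \eqref{e:spine} with $D$ in place of $B_i$. Then $A\sim D'[C/Z]$. The tail
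$X$ of $D'$ is free, so no subexpression containing it is a $\top$-variant.
Hence $Z\in\ETV^\pm(D')$ if and only if $Z\in\ETV^\mp(D)$. Thus each part of
$B_i$ is a part of $A$ of the opposite sign.
\end{proof}

\begin{theorem}\label{t:max}
Let $\Gamma\vdash M:A$ be derivable, with $A$ positively finite and all types
in $\Gamma$ negatively finite. Then $M$ is maximal.
\end{theorem}

\begin{proof}
We show by induction on $d$ that
\begin{enumerate}
\item[(i)] $\Var\subseteq|B|_d$ for every negatively finite $B$, and
\item[(ii)] $|B|_d\subseteq T_d$ for every positively finite $B$.
\end{enumerate}
Claim (i) is trivial if $B\cong\top$. Otherwise $B$ is tail finite by
Proposition~\ref{p:dich}, and its premises are positively finite by
Lemma~\ref{l:prem}. They satisfy (ii) at all levels $e<d$, so
Lemma~\ref{l:key}(a) applies. In (ii), $B$ is tail finite and its premises are
negatively finite. They satisfy (i) at level $d$, so Lemma~\ref{l:key}(b)
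applies.

By (i) and \eqref{e:open}, $M\in|A|_d$ for every $d$. By (ii),
$M\in\bigcap_dT_d$.
\end{proof}

\subsection{Simple types}

The last statement is Tait's classical argument, which we include to complete
the proof.

\begin{theorem}\label{t:nf}
If $\Gamma\vdash M:A$ is derivable and $\la$ occurs neither in $\Gamma$ nor in
$A$, then $M$ has a normal form.
\end{theorem}

\begin{proof}
Let $\NF$ be the set of terms with a normal form, so that $H(\NF)=\NF$. Let
$K$ be the set of terms $yN_1\dots N_k$ with $k\ge0$ and all $N_i\in\NF$. Use
the \lA-frame with one world and no steps, and put $\eta(X)=\NF$ for all $X$.
We show by induction on $B$ that $K\subseteq\sem{B}\subseteq\NF$ for every
type $B$ without $\la$. The theorem then follows from \eqref{e:open}. The
claim is clear for variables.

\Case{$B=C\to D$.} A term of $K$ applied to a term of $\sem{C}\subseteq\NF$
lies in $K\subseteq\sem{D}$, so $K\subseteq\sem{B}$. If $N\in\sem{B}$ and $y$
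is fresh, then $y\in K\subseteq\sem{C}$ gives $Ny\in\sem{D}\subseteq\NF$. So
$N\in\NF$ by Lemma~\ref{l:eta}.

\Case{$B=\mu X.C$.} Every $\top$-variant contains a $\la$, so all occurrences
in $C$ are exposed. Since $C$ is proper in $X$, the variable $X$ is not free
in $C$, and $\sem{B}=\sem{C}$.
\end{proof}

\section{Concluding remarks}

All three convergence properties of \lA{} have been obtained as instances of
soundness. Head normalization is the level $d=1$ of the model over $\omega^2$,
and maximality is the conjunction of all its levels. No reduct of a typed term
is ever typed, and no equality or subtyping is ever inverted.

It follows that Theorems~\ref{t:hnf}, \ref{t:max} and~\ref{t:nf} hold, with
the same proofs, for any system over the same terms and types that satisfies
Theorem~\ref{t:sound}, whether or not it has subject reduction. One may, for
example, add a rule that closes typing under $\beta$-conversion, or replace
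$\preceq$ by inclusion in all interpretations.

\end{document}
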